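\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\la}{\langle\lambda\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Torsion-free subgroups of Kleinian groups]{Semigroups of marked
coverings and torsion-free subgroups of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a cocompact Kleinian group and let $m$ be the least
common multiple of the orders of its finite subgroups. We prove that,
with finitely many exceptions, the indices of the torsion-free
subgroups of $\Gamma$ are exactly the multiples of $\varepsilon m$,
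where $\varepsilon$ divides $8$. If $m$ is not divisible by $4$, then
$\varepsilon$ equals $1$ or $2$ and is determined by a homology class
carried by the singular set. This is an asymptotic three-dimensional
version of the Edmonds -- Ewing -- Kulkarni Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

By Selberg's lemma, a cocompact Fuchsian or Kleinian group $\Gamma$
has torsion-free subgroups of finite index. The lemma does not say
which indices occur, that is, in which degrees the quotient orbifold
is covered by a manifold. There is an obvious restriction. A finite
subgroup acts freely on the cosets of a torsion-free subgroup, so
every such index is divisible by the least common multiple $m$ of the
orders of the finite subgroups of $\Gamma$.

For Fuchsian groups the problem was solved by Edmonds, Ewing, and
Kulkarni \cite{EEK} (see also \cite{BS}): the indices are all the
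multiples of $m$ or all the multiples of $2m$, according to a parity
condition. For Kleinian groups it was taken up by Jones and Reid
\cite{JR}, who showed that the ratio of the least index to $m$ is
unbounded, even among cocompact groups. Thus the two-dimensional
theorem does not extend literally. Small indices have been studied for
particular groups (see, for example, \cite{BFLW}). But, as far as we
know, it has remained open whether the failure is confined to finitely
many indices, and even whether the greatest common divisor $\delta$ of
the indices (see \cite[Ch.~IX]{Br}) is bounded in terms of $m$.

We answer both questions. For every cocompact Kleinian group we have
$\delta=\varepsilon m$, where $\varepsilon$ divides $8$, and all
sufficiently large multiples of $\delta$ are indices of torsion-free
subgroups (Theorem \ref{main}). If $m$ is odd, then $\varepsilon=1$.
If $m\equiv 2\pmod 4$, then $\varepsilon$ is $1$ or $2$, according to
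a parity condition, as in dimension two. If $4$ divides $m$, we only
bound $\varepsilon$, and we do not know whether the values $4$ and $8$
occur. Groups with cusps are not considered.

In section 1, we construct for each singular geodesic a cyclic
covering of a finite cover in which the lifts of this geodesic are
homologous. For this we need a closed surface running along the
geodesic exactly once. The surfaces of Liu and Markovic \cite{LM} are
bounded by multiples of given curves, which is not enough here.

In section 2, a variant of the transfer homomorphism turns these
coverings, whose degrees we do not control, into coverings whose
degrees have a controlled $p$-part. This gives the bound for $\delta$.

In section 3, we consider the semigroup of manifold coverings marked
by a fixed surface. We show that the greatest common divisor of their
degrees is still $\delta$, and deduce the main theorem. The product in
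this semigroup is a three-dimensional form of Higman's joining of
coset diagrams (see \cite{Ev}). We also borrow the choice of ping-pong
elements in prescribed cosets from Margulis and Soifer \cite{MS}, and
the use of Jordan's theorem to separate subgroups from Wilton
\cite{Wi}.

\section{Singular geodesics}

\subsection{Notation and known results}
Throughout, $\Gamma\subset PSL_2(\mathbb C)$ is a discrete cocompact
group and $O=\HH/\Gamma$. The underlying space $|O|$ of this orbifold
is a closed oriented $3$-manifold. Denote by $m=m(\Gamma)$ the least
common multiple of the orders of the finite subgroups of $\Gamma$, and
by $\delta=\delta(\Gamma)$ the greatest common divisor of the indices
of its torsion-free subgroups of finite index. For a prime $p$, we
write $k_p$ for the largest power of $p$ dividing $k$.

The limit set and the domain of discontinuity of $H\subset\Gamma$ are
denoted by $\Lambda(H)$ and $\Omega(H)$. By a {\it quasi-Fuchsian
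subgroup} we mean a convex cocompact subgroup isomorphic to the
fundamental group of a closed orientable surface of genus at least
two. Its limit set is a Jordan curve. We use the following two
theorems. The statements quoted from \cite{KM} and \cite{Ag} concern
torsion-free groups, and they pass immediately to finite extensions.

\begin{thm} {\rm (Kahn -- Markovic \cite{KM}; see
\cite[Theorem 1.1]{CF})} \label{km}
Any two disjoint closed round discs in $\Sph$ are separated by the
limit set of a quasi-Fuchsian subgroup of $\Gamma$.
\end{thm}

\begin{thm} \label{sep} The following subsets are closed in the
profinite topology of $\Gamma$:
\begin{itemize}
\item[$(i)$] {\rm (Agol \cite{Ag})} finitely generated subgroups;
\item[$(ii)$] {\rm (Minasyan \cite{Mi}, using $(i)$)} products
$H_1\cdots H_k$ of convex cocompact subgroups.
\end{itemize}
\end{thm}

\begin{claim} \label{ext} Let $H\subset\Gamma$ be finitely generated.
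\begin{itemize}
\item[$(i)$] A homomorphism $\chi$ from $H$ to a finite group extends
to a subgroup of finite index in $\Gamma$.
\item[$(ii)$] {\rm (\cite{Sc})} For a compact set $Q\subset\HH/H$
there is a finite set $B\subset\Gamma\setminus H$ such that $Q$ embeds
in $\HH/\Delta$ whenever $H\subset\Delta\subset\Gamma$ and
$\Delta\cap B=\emptyset$. There is such a subgroup $\Delta$ of finite
index.
\end{itemize}
\end{claim}

\proof Since $\ker\chi$ is closed, there is a normal subgroup $N$ of
finite index in $\Gamma$ with $H\cap N\subset\ker\chi$, and $\chi$
extends to $HN$. For $(ii)$, choose a compact set
$\widetilde Q\subset\HH$ mapping onto $Q$, let $B$ consist of the
elements $g\notin H$ with
$g\widetilde Q\cap\widetilde Q\neq\emptyset$, and use that $H$ is
closed. \qed

\subsection{Surfaces along a singular geodesic}
In the rest of this section we assume that {\it all finite subgroups
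of $\Gamma$ are cyclic}. Then the singular set of $O$ is a link. Let
$L\subset\HH$ be a line lying over one of its components and let $Z$
be the stabilizer of $L$. No element of $Z$ interchanges the ends of
$L$, since otherwise $Z$ would contain a non-cyclic finite group. If
we place these ends at $0$ and $\infty$, then
$$Z=\langle\mu\rangle\times\la,\qquad \mu(z)=e^{2\pi i/n}z,\qquad
\lambda(z)=e^{\kappa}z,$$
where $n\geq 2$ and $\operatorname{Re}\kappa>0$.

Every $z\in\mathbb C^*$ can be written uniquely as
$e^{s\kappa+2\pi i\theta}$ with $s\in\mathbb R$ and
$\theta\in\mathbb R/\Z$. The element $\lambda$ preserves $\theta$, and
$\mu$ adds $1/n$ to it. Denote by $|\theta|$ the distance from
$\theta$ to $0$, and put
$$U=\{z\in\mathbb C^*\mid |\theta|<\tfrac1{2n}\},\qquad
V=\mathbb C^*\setminus U.$$

\begin{lem} \label{surf} There is a subgroup $R\subset\Gamma$,
isomorphic to the fundamental group of a closed orientable surface of
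genus at least two, such that $\lambda\in R$ and
$\Lambda(R)\subset U\cup\{0,\infty\}$.
\end{lem}

\proof The spiral $\alpha=\{\theta=0\}$ and the set
$V^+=\{|\theta|\geq\frac1{4n}\}$ are connected, and they are compact
modulo $\la$. Apply Theorem \ref{km} to small discs and to the
exteriors of slightly larger discs. We obtain finitely many
quasi-Fuchsian subgroups $F_i$ and $F'_j$ whose limit sets bound
bounded Jordan domains $D_i$ and $D'_j$ such that
\begin{itemize}
\item[$(a)$] $\overline D_i\subset\{|\theta|>\frac1{8n}\}$, and the
domains $\lambda^kD_i$, $k\in\Z$, cover $V^+$;
\item[$(b)$] $\overline{D'_j}\subset\{|\theta|<\frac1{8n}\}$, and the
domains $\lambda^kD'_j$, $k\in\Z$, cover $\alpha$.
\end{itemize}
Take the first family to be minimal. Then each of the domains
$\lambda^kD_i$ meets $V^+$, and none of them is contained in another.
So if two of them intersect, their boundaries intersect. Since $V^+$
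is connected, the set
$$T=\bigcup_{i,k}\lambda^k\partial D_i$$
is connected.

If $g\,\partial D_i$ meets $\partial D'_j$, where $g\in\Gamma$, then
the convex hulls of these curves contain asymptotic rays, and so they
come within distance $1$ of each other. The groups $F_i$ and $F'_j$
act cocompactly on the convex hulls of their limit sets. Hence these
elements $g$ form finitely many double cosets $F'_jgF_i$. By $(a)$ and
$(b)$, none of them lies in $F'_j\la F_i$. Applying Theorem
\ref{sep}$(ii)$ to representatives of the double cosets, we find a
normal subgroup $N$ of finite index in $\Gamma$ such that
\begin{equation} \label{disj}
g\,\partial D_i\cap\partial D'_j=\emptyset\qquad
\text{for all } g\in\la N \text{ and all } i,j.
\end{equation}

We can assume that $\la N$ is torsion-free. Indeed, let $N_0$ be a
torsion-free normal subgroup of finite index, and let $e$ be the order
of $\lambda$ modulo $N_0$. Since $\langle\lambda^{em}\rangle$ is
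closed, we can shrink $N$ so that $N\subset N_0$ and the order of
$\lambda$ modulo $N$ is divisible by $em$. If $x\in\lambda^kN$ has
finite order, then $x^m=1$ and $\lambda^{km}\in N$. Hence $e$ divides
$k$, so $x\in N_0$ and $x=1$.

Let $H\subset\la N$ be generated by $\lambda$ and the groups
$F_i\cap N$. It is finitely generated and torsion-free. Each of these
generators preserves $T$ or one of the curves $\partial D_i$, so the
set $HT$ is connected. It is a non-empty invariant subset of
$\Lambda(H)$, and so it is dense in $\Lambda(H)$. Therefore
$\Lambda(H)$ is connected. By (\ref{disj}), $HT$ does not meet
$\partial D'_j$. It contains points outside $D'_j$, so it does not
meet $D'_j$. Thus $D'_j\subset\Omega(H)$ for all $j$, and
$\alpha\subset\Omega(H)$.

Let $\Omega_0$ be the component of $\Omega(H)$ containing $\alpha$,
and let $R$ be its stabilizer in $H$. Then $\lambda\in R$, and
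$\Omega_0$ is simply connected because $\Lambda(H)$ is connected. By
the Ahlfors Finiteness Theorem \cite{Ah}, $\Omega_0/R$ is a hyperbolic
Riemann surface of finite type whose punctures correspond to parabolic
elements. There are no such elements in $\Gamma$. So this surface is
closed, and $R$ is its fundamental group. Finally, $\Omega_0$ does not
meet $\lambda^k\partial D_i$ and is not contained in $\lambda^kD_i$.
Hence it is disjoint from $V^+$, and
$\Lambda(R)\subset\overline\Omega_0\subset U\cup\{0,\infty\}$. \qed

\subsection{Homologous lifts}

\begin{prop} \label{lifts} For each $\ell\geq2$ there are a subgroup
$\Gamma_1$ of finite index in $\Gamma$, a homomorphism
$\chi:\Gamma_1\to\Z/\ell$, and an element $t\in\Gamma_1$ with
$\chi(t)=1$ such that
\begin{itemize}
\item[$(i)$] the group $\Gamma_2=\ker\chi$ contains $Z$;
\item[$(ii)$] the elements $t^j\lambda t^{-j}$, $0\leq j<\ell$, have
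the same class in $H_1(\Gamma_2,\Z)$.
\end{itemize}
\end{prop}

\proof Let $R$ be as in Lemma \ref{surf}. The element $\lambda$ is not
a proper power in $R$, since its roots lie in $Z$. We have
$V\subset\Omega(R)$, and $V/\la$ is compact. So the elements $r\in R$
with $rV\cap V\neq\emptyset$ form finitely many double cosets
$\la r\la$. By Scott's theorem \cite{Sc}, $\la$ is separable in $R$.
Hence there is a subgroup $R_1=\pi_1(S_1)$ of finite index in $R$,
containing $\lambda$, such that $rV\cap V=\emptyset$ for
$r\in R_1\setminus\la$, and such that $\lambda$ is represented by a
simple closed curve $\beta$ on the closed surface $S_1$. We can assume
that $\beta$ is non-separating: otherwise we pass to a double covering
which is connected over each side of $\beta$.

The sets $U$ and $V$ are disjoint and $\lambda$-invariant. Since
$0,\infty\in\Lambda(R)$, we have
$$rV\subset U\quad\text{for } r\in R_1\setminus\la,\qquad
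zU\subset V\quad\text{for } z\in Z\setminus\la.$$
By the ping-pong lemma for amalgams \cite[Ch.~III, \S12]{LS}, the
group generated by $R_1$ and $Z$ is $R_1*_{\la}Z$. Define $\chi$ on
this group to be zero on $Z$ and to be the intersection number with
$\beta$ modulo $\ell$ on $R_1$. By Claim \ref{ext}$(i)$, $\chi$
extends to a subgroup $\Gamma_1$ of finite index. Choose $t\in R_1$
with $\chi(t)=1$. The elements $t^j\lambda t^{-j}$ represent the lifts
of $\beta$ to the cyclic covering of $S_1$ defined by $\chi$. Two
consecutive lifts bound a copy of $S_1\setminus\beta$, so these
elements are homologous already in $R_1\cap\Gamma_2$. \qed

\begin{cor} \label{class} Let $A$ be an abelian group, and let
$a_0,\dots,a_{\ell-1}\in A$ satisfy $na_j=0$ and $\sum a_j=0$. Then
there is a homomorphism $c:\Gamma_2\to A$ such that
$c(t^j\mu t^{-j})=a_j$, and such that $c$ vanishes on every elliptic
element whose axis does not belong to the orbit $\Gamma_1L$.
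\end{cor}

\proof Let $Y=|\HH/\Gamma_2|$, let $\Sigma\subset Y$ be the singular
link, and let $K_j\subset\Sigma$ be the image of $t^jL$. Since
$Z\subset\Gamma_2$, the circles $K_0,\dots,K_{\ell-1}$ are distinct,
and the stabilizer of $t^jL$ in $\Gamma_2$ is $t^jZt^{-j}$. So we can
orient $K_j$ in such a way that its class is the image of
$t^j\lambda t^{-j}$ under the map $H_1(\Gamma_2,\Z)\to H_1(Y,\Z)$. By
Proposition \ref{lifts}, $\sum a_j[K_j]=0$ in $H_1(Y,A)$. Put
$K=\bigcup K_j$. The exact sequence
$$H^1(Y\setminus K,A)\to H^2(Y,Y\setminus K;A)\simeq H_1(K,A)\to
H^2(Y,A)\simeq H_1(Y,A)$$
gives a homomorphism $c:\pi_1(Y\setminus K)\to A$ equal to $a_j$ on
the positive meridian of $K_j$. It vanishes on the meridians of the
other components of $\Sigma$.

The group $\Gamma_2$ is obtained from $\pi_1(Y\setminus\Sigma)$ by
killing each meridian raised to the order of its component. Since
$na_j=0$, $c$ defines a homomorphism of $\Gamma_2$. The positive
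meridian of $K_j$ corresponds to $t^j\mu^{\pm1}t^{-j}$, with the same
sign for all $j$, because $t$ preserves orientation. We replace $c$ by
$-c$ if necessary. It remains to note that an elliptic element is
conjugate to a power of the meridian of the image of its axis. \qed

\section{The greatest common divisor of the indices}

\subsection{Reduction to cyclic torsion}
As was noted in the Introduction, $m$ divides $\delta$. It is also
clear that for a subgroup $\Gamma'$ of finite index
\begin{equation} \label{div}
\delta(\Gamma)\ \text{ divides }\ [\Gamma:\Gamma']\,\delta(\Gamma').
\end{equation}

\begin{lem} \label{red} For each prime $p$ there is a subgroup
$\Gamma'\subset\Gamma$ of finite index all of whose finite subgroups
are cyclic $p$-groups, and such that
\begin{itemize}
\item[$(i)$] $[\Gamma:\Gamma']_p=1$ if $p$ is odd or if $\Gamma$ does
not contain $(\Z/2)^2$;
\item[$(ii)$] $[\Gamma:\Gamma']_2\leq 2$ in the remaining case.
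\end{itemize}
\end{lem}

\proof Let $\varphi:\Gamma\to G$ be an epimorphism onto a finite group
with torsion-free kernel. The preimage of a Sylow $p$-subgroup of $G$
has index prime to $p$, and its finite subgroups are $p$-groups. A
non-cyclic finite $p$-subgroup of $SO(3)$ is a dihedral $2$-group, and
so it contains $(\Z/2)^2$. This proves $(i)$.

For $(ii)$, consider the subring of $\mathbb C$ generated by $1/2$ and
the entries of the matrices in $SL_2(\mathbb C)$ lying over $\Gamma$.
It is finitely generated. The numbers $\operatorname{tr}^2g-4$, where
$g$ is elliptic, form a finite set not containing zero, so there is a
maximal ideal containing none of them. Its residue field $\mathbb F$
is finite and has odd characteristic, and the reduction
$\varphi:\Gamma\to PSL_2(\mathbb F)$ has torsion-free kernel. The
Sylow $2$-subgroups of $PSL_2(\mathbb F)$ are dihedral. Hence a Sylow
$2$-subgroup of $\varphi(\Gamma)$ has a cyclic subgroup of index at
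most $2$. We take its preimage as $\Gamma'$. \qed

\subsection{Transfer along a section}
Assume that all finite subgroups of $\Gamma$ are cyclic. Let
$\mu_1,\dots,\mu_r$ be the rotations corresponding, as in section 1,
to the components of the singular link, and let $n_1,\dots,n_r$ be
their orders. Every elliptic element is conjugate to a power of
exactly one $\mu_i$.

We know nothing about the index of the group $\Gamma_2$ in Corollary
\ref{class}. The next proposition replaces it by a subgroup of index
prime to $p$.

\begin{prop} \label{transfer} Let $p$ be a prime not dividing
$\ell\geq 2$. Let $A$ be an abelian group, and let $a_{ij}\in A$,
$1\leq i\leq r$, $0\leq j<\ell$, satisfy
$$n_ia_{ij}=0,\qquad \sum_ja_{ij}=0.$$
Then there are a subgroup $\Gamma'\subset\Gamma$ of finite index prime
to $p$ and a homomorphism $f:\Gamma'\to A$ with the following
property: if $g=\gamma\mu_i^k\gamma^{-1}$ belongs to $\Gamma'$, where
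$\gamma\in\Gamma$, then $f(g)=ka_{ij}$ for some $j$.
\end{prop}

\proof Fix $i$. Let $L$ be the axis of $\mu_i$, let $Z$ be its
stabilizer, and let $\Gamma_1$, $\Gamma_2$, $t$, $c$ be given by
Proposition \ref{lifts} and Corollary \ref{class} for the elements
$a_{ij}$. Denote by $X_i$ the set of sections of the map
$\Gamma/\Gamma_2\to\Gamma/\Gamma_1$, that is, of the subsets
$\sigma\subset\Gamma/\Gamma_2$ which are mapped bijectively onto
$\Gamma/\Gamma_1$. The group $\Gamma$ acts on $X_i$, and
$$|X_i|=\ell^{[\Gamma:\Gamma_1]}.$$

Let $\sigma=\{y_1\Gamma_2,\dots,y_d\Gamma_2\}$ be a section. For $g$
in the stabilizer of $\sigma$, write $gy_s=y_{g(s)}h_s$ with
$h_s\in\Gamma_2$, and put $f_\sigma(g)=\sum_sc(h_s)$. As for the usual
transfer, $f_\sigma$ is a homomorphism. Multiplying the $h_s$ along
the cycles of $g$ on $\sigma$, we get
\begin{equation} \label{cycles}
f_\sigma(g)=\sum c(y^{-1}g^ey),
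\end{equation}
where $y\Gamma_2$ runs through representatives of the cycles and $e$
is the length of the cycle.

Let $g$ be elliptic with axis $L_g$. The element $y^{-1}g^ey$ is
trivial or elliptic with axis $y^{-1}L_g$. So the corresponding term
of (\ref{cycles}) is zero unless $y^{-1}L_g\in\Gamma_1L$. In
particular, $f_\sigma(g)=0$ if $g$ is not conjugate to a power of
$\mu_i$. If $g=\gamma\mu_i^k\gamma^{-1}$, then $L_g=\gamma L$, and the
condition means that $y\in\gamma Z\Gamma_1=\gamma\Gamma_1$. Exactly
one element of $\sigma$ lies over $\gamma\Gamma_1$. It has the form
$\gamma t^{-j}\Gamma_2$, and it is fixed by $g$. Hence
$$f_\sigma(g)=c(t^j\mu_i^kt^{-j})=ka_{ij}.$$

The cardinality of $X_1\times\dots\times X_r$ is a power of $\ell$, so
this set contains an orbit whose cardinality is prime to $p$. Let
$\Gamma'$ be the stabilizer of a point $(\sigma_1,\dots,\sigma_r)$ of
such an orbit. Then $f=f_{\sigma_1}+\dots+f_{\sigma_r}$ has the
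required property. \qed

\begin{cor} \label{cyc} Let $\nu$ be a power of a prime $p$, and
assume that all finite subgroups of $\Gamma$ are cyclic of order
dividing $\nu$.
\begin{itemize}
\item[$(i)$] If $p$ is odd, then $\delta_p$ divides $\nu$.
\item[$(ii)$] If $\nu=2$, then $\delta_2$ divides $4$.
\item[$(iii)$] If $p=2$, then $\delta_2$ divides $4\nu$.
\end{itemize}
\end{cor}

\proof Let $u_i\in\Z/\nu$ be an element of order $n_i$. In each case
we apply Proposition \ref{transfer}, and we use that
$[\Gamma:\ker f]_p$ divides $|A|$.

In case $(i)$, take $\ell=2$, $A=\Z/\nu$, and
$(a_{i0},a_{i1})=(u_i,-u_i)$. Then $\ker f$ is torsion-free.

In case $(ii)$, take $\ell=3$ and $A=(\Z/2)^2$, and let
$a_{i0},a_{i1},a_{i2}$ be the three non-zero elements of $A$. Again
$\ker f$ is torsion-free.

In case $(iii)$, take $\ell=3$, $A=\Z/\nu$, and
$(a_{i0},a_{i1},a_{i2})=(u_i,u_i,-2u_i)$. If
$g=\gamma\mu_i^k\gamma^{-1}$ lies in $\ker f$, then $2ku_i=0$, that
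is, $g^2=1$. So $(ii)$ applies to $\ker f$, and the statement follows
from (\ref{div}). \qed

\subsection{The ratio $\delta/m$}
Put $\varepsilon=\varepsilon(\Gamma)=\delta/m$.

\begin{thm} \label{gcd} The number $\varepsilon$ divides $8$.
Moreover,
\begin{itemize}
\item[$(i)$] $\varepsilon=1$ if $m$ is odd;
\item[$(ii)$] $\varepsilon$ divides $2$ if $\Gamma$ has no element of
order $4$;
\item[$(iii)$] $\varepsilon$ divides $4$ if $\Gamma$ does not contain
$(\Z/2)^2$, or if it has no element of order $m_2$.
\end{itemize}
\end{thm}

\proof We apply Corollary \ref{cyc} to the subgroup $\Gamma'$ of Lemma
\ref{red} and use (\ref{div}). For odd $p$ this gives $\delta_p=m_p$.

Let $p=2$, and let $\nu$ be the largest power of $2$ which is the
order of an element of $\Gamma$. Then $\nu$ divides $m_2$. We obtain
that $\delta_2$ divides $8\nu$, and that it divides $4\nu$ if $\Gamma$
does not contain $(\Z/2)^2$. This proves the first statement and
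$(iii)$. If $m$ is odd, then $\Gamma'$ is torsion-free of odd index,
which proves $(i)$. If $\nu=2$, we use Corollary \ref{cyc}$(ii)$.
Either $\Gamma$ does not contain $(\Z/2)^2$, and then $m_2=2$ and
$\delta_2$ divides $4$, or $m_2=4$ and $\delta_2$ divides $8$. This
proves $(ii)$. \qed \\

Assume that $m\equiv2\pmod4$. Then the non-cyclic finite subgroups of
$\Gamma$ are dihedral of twice odd order. So at each vertex of the
singular graph exactly two of the three edge ends have even order.
Hence the singular edges and circles of even order form a cycle modulo
$2$. Denote its class by $w(O)\in H_1(|O|,\Z/2)$.

\begin{prop} \label{parity} Let $m\equiv2\pmod4$. Then $\varepsilon=1$
if $w(O)=0$, and $\varepsilon=2$ otherwise.
\end{prop}

\proof By the exact sequence used in the proof of Corollary
\ref{class}, $w(O)=0$ if and only if there is a homomorphism
$\omega:\Gamma\to\Z/2$ which is non-zero on all meridians of even
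order. Since these orders are twice odd, this is the same as to say
that $\omega$ is non-zero on all involutions.

If such an $\omega$ exists, then $m(\ker\omega)$ is odd. By Theorem
\ref{gcd}$(i)$ and (\ref{div}), $\delta_2=2$, so $\varepsilon=1$.
Conversely, if $\varepsilon=1$, then there is a torsion-free subgroup
of index $d\equiv2\pmod4$. An involution acts on its cosets as a
product of $d/2$ transpositions, so the sign of this action is a
homomorphism of the required kind. By Theorem \ref{gcd}$(ii)$, the
only other possible value of $\varepsilon$ is $2$. \qed

\section{Semigroups of marked coverings}

\subsection{Handles and summands} \label{klein}
Let $\Delta$ be a torsion-free cocompact Kleinian group. We call a
subgroup $E\subset\Delta$ {\it admissible} if it is finitely generated
and $\Omega(E)\neq\emptyset$. In this case $\Omega(E)$ is dense in
$\Sph$. A finite family of closed round discs in $\Omega(E)$ is called
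{\it $E$-free} if the discs $eD$, where $e\in E$ and $D$ belongs to
the family, are pairwise disjoint. The half-spaces over such discs
embed disjointly in $\HH/E$. Sufficiently small discs around points of
$\Omega(E)$ lying in distinct orbits form an $E$-free family.

We use the following two cases of the Klein combination theorem (see
\cite[Ch.~VII]{Ma}).

{\it Adding a handle.} Let $\{D_-,D_+\}$ be $E$-free, and let
$w\in\Delta$ satisfy $w(\Sph\setminus D_-)\subset D_+$. After
shrinking $D_+$ we can assume that $w\,\partial D_-=\partial D_+$.
Then $\langle E,w\rangle$ is admissible, and $\HH/\langle E,w\rangle$
is obtained from $\HH/E$ by removing the open half-spaces over $D_\pm$
and gluing their boundaries by $w$.

{\it Adding a summand.} Let $G$ be admissible, let $D$ be an $E$-free
disc, and let $D'$ be a $G$-free disc with
$\Sph\setminus D'\subset D$. After shrinking $D$ we can assume that
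$\partial D=\partial D'$. Then $\langle E,G\rangle$ is admissible, and
$\HH/\langle E,G\rangle$ is obtained from $\HH/E$ and $\HH/G$ by
removing the open half-spaces over $D$ and $D'$ and gluing their
boundaries.

Several such operations can be performed at once on different discs of
an $E$-free family.

\begin{claim} \label{dyn} Let $N$ be a non-trivial normal subgroup of
$\Delta$, let $g\in\Delta$, and let $D_\pm$ be round discs. Then there
is $w\in gN$ such that $w(\Sph\setminus D_-)\subset D_+$.
\end{claim}

\proof Since $\Lambda(N)=\Sph$, there is a loxodromic element
$\gamma\in N$ with repelling point inside $D_-$ and attracting point
inside $g^{-1}D_+$. Take $w=g\gamma^k$ with $k$ large. \qed

\subsection{Marked coverings} \label{marked}
Let $\Pi\subset\Gamma$ be a quasi-Fuchsian subgroup. Then
$\HH/\Pi\simeq S\times\mathbb R$, where $S$ is a closed oriented
surface, which we identify with $S\times\{0\}$. A {\it $\Pi$-marked
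covering} of $O$ is a closed manifold $M=\HH/\Delta$, where
$\Pi\subset\Delta\subset\Gamma$ and $\Delta$ is torsion-free, such
that the projection $\HH/\Pi\to M$ embeds $S$ as a non-separating
surface.

Cutting $M$ along $S$, we obtain a connected manifold whose boundary
consists of two copies $S^-$ and $S^+$ of $S$. The {\it product}
$M\cdot M'$ of two marked coverings is obtained from the cut manifolds
by gluing $S^+\subset M$ to $S^-\subset M'$ and $S^+\subset M'$ to
$S^-\subset M$. Neighbourhoods of $S$ in $M$ and in $M'$ are
identified, over $O$, with a neighbourhood of $S$ in $\HH/\Pi$. So
$M\cdot M'$ is a connected manifold covering $O$. We mark it by the
second of the two glued surfaces. The product is associative, and the
degree over $O$ is a homomorphism from the resulting semigroup to the
additive semigroup $\mathbb N$.

\begin{claim} \label{wall} A torsion-free cocompact group $\Delta$ has
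an admissible subgroup $G$ containing a quasi-Fuchsian subgroup $\Pi$
such that $S$ embeds in $\HH/G$ and some loop $\eta$ in $\HH/G$ meets
$S$ transversally at exactly one point.
\end{claim}

\proof Take any quasi-Fuchsian subgroup $\Pi\subset\Delta$. Choose a
$\Pi$-free pair of discs, one in each component of $\Omega(\Pi)$, so
small that the half-spaces over them miss $S$. Add a handle at these
discs by means of Claim \ref{dyn}. \qed \\

If a neighbourhood of $S\cup\eta$ embeds in a closed manifold
$\HH/\Delta'$, where $G\subset\Delta'\subset\Gamma$, then this
manifold is a $\Pi$-marked covering.

\subsection{Subgroups of index prime to $q$}
We need the following theorem of Jordan (see \cite[\S3.3]{DM}). For
each $C$ there is $n_0$ such that a primitive permutation group of
degree $n\geq n_0$ contains the alternating group if it has a
non-trivial element moving at most $C$ points.

\begin{prop} \label{prime} Let $\Delta$ be a torsion-free cocompact
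Kleinian group, $E$ an admissible subgroup, $B\subset\Delta\setminus
E$ a finite set, and $q$ a prime. Then $\Delta$ has a subgroup of
finite index prime to $q$ which contains $E$ and is disjoint from $B$.
\end{prop}

\proof Fix generators $g_1,\dots,g_s$ of $\Delta$ lying outside $E$.

\begin{lem} \label{enl} There is an admissible subgroup $E_1\supset E$
such that $\langle E_1,b\rangle=\Delta$ for each $b\in B$.
\end{lem}

\proof For each pair $(b,g_i)$ choose points $x,y\in\Sph$ so that all
the points $x$, $g_i^{-1}x$, $y$, $by$, taken over all pairs, lie in
$\Omega(E)$ and in distinct $E$-orbits. This can be done successively,
since $\Omega(E)$ is open and dense, and for $h\notin E$ there are
only countably many $z$ with $hz\in Ez$. Take discs $D_x$ and $D_y$
around the chosen points so small that all the discs $D_x$,
$g_i^{-1}D_x$, $D_y$, $bD_y$ form an $E$-free family.

By Claim \ref{dyn}, for each pair there is $v\in\Delta$ with
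$v(\Sph\setminus D_x)\subset D_y$. Then $v'=bvg_i$ maps
$\Sph\setminus g_i^{-1}D_x$ into $bD_y$. Let $E_1$ be obtained from
$E$ by adding all the handles $v$ and $v'$. It has the required
property, since $g_i=v^{-1}b^{-1}v'$. \qed \\

Let us construct two marked coverings of $\HH/\Delta$. Choose an
$E_1$-free family of $2s+1$ discs $D,D_{\pm1},\dots,D_{\pm s}$. Let
$G$, $\Pi$, $S$, $\eta$ be as in Claim \ref{wall}, and let $D'$ be a
$G$-free disc such that the half-space over it misses $S\cup\eta$. By
Claim \ref{dyn}, after conjugating these data we can assume that
$\Sph\setminus D'\subset D$. Choose a base point in $\HH/E_1$ which
lies outside the $2s+1$ half-spaces and does not lie over the image of
$S$ in $\HH/\Delta$.

Add the summand $G$ to $E_1$ at the disc $D$. In
$\HH/\langle E_1,G\rangle$ the generators of $E_1$ are represented by
based loops disjoint from $S$. By Claim \ref{ext}$(ii)$, a compact
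neighbourhood of the union of these loops with $S\cup\eta$ embeds in a
finite covering $M_1=\HH/\Delta_1$ of $\HH/\Delta$. Let $d_1$ be its
degree, and let $N$ be the normal core of $\Delta_1$ in $\Delta$.

By Claim \ref{dyn}, there are elements $\gamma_i\in[N,N]$ such that
$w_i=g_i\gamma_i$ maps $\Sph\setminus D_{-i}$ into $D_i$. Add to $E_1$
the summand $G$ and the handles $w_1,\dots,w_s$. In the same way as
before, we obtain a $\Pi$-marked covering $M_0$, of some degree $d_0$,
in which the generators of $E_1$ and the elements $w_i$ are
represented by based loops disjoint from $S$.

Consider the product $M_1^k\cdot M_0$ and its fibre $X_k$ over the
base point. The group $\Delta$ acts transitively on $X_k$ from the
right, and $|X_k|=kd_1+d_0$. The base point $x_0$ of $M_0$ is fixed by
$E_1$ and by all $w_i$. The base points of the $k$ copies of $M_1$ are
fixed by $E_1$.

There is a constant $C$, independent of $k$, such that each $\gamma_i$
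moves at most $C$ points of $X_k$. Indeed, represent $\gamma_i$ by a
loop which crosses the image of $S$ transversally, say $c$ times. All
lifts of the elements of $N$ to $M_1$ are closed. For a fixed initial
point, the intersection number of the lift with $S$ is a homomorphism
$N\to\Z$, so it vanishes on $\gamma_i$. Therefore a lift of $\gamma_i$
to $M_1^k\cdot M_0$ is closed if it starts in a copy of $M_1$ lying
more than $c$ steps from $M_0$ in the cyclic chain. Thus $\gamma_i$
moves at most $d_0+2cd_1$ points.

Let $P$ be a maximal subgroup of $\Delta$ containing the stabilizer of
$x_0$. The action of $\Delta$ on $Y=P\backslash\Delta$ is primitive,
and there is an equivariant map $X_k\to Y$ sending $x_0$ to $y_0=P$.
Since $P$ is proper and contains all $w_i=g_i\gamma_i$, some
$\gamma_i$ does not belong to $P$. This element moves $y_0$, and hence
it moves every point of $X_k$ lying over $y_0$. So the fibres of
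$X_k\to Y$, which all have the same cardinality, contain at most $C$
points. Consequently, at least $k/C$ points of $Y$ are fixed by $E_1$,
and in particular $n=|Y|\geq k/C$. The same element $\gamma_i$ moves
at most $C$ points of $Y$. By Jordan's theorem, for large $k$ the
image of $\Delta$ in the symmetric group of $Y$ contains the
alternating group. By Lemma \ref{enl}, $P\cap B=\emptyset$, that is,
$y_0b\neq y_0$ for $b\in B$.

Of any two consecutive values of $k$, at least one satisfies
$(kd_1+d_0)_q\leq d_1$. Take such a $k$ sufficiently large. Since $n$
divides $kd_1+d_0$, we have $n_q\leq d_1$. So we can choose a set
$J\subset Y$ of $n_q$ points fixed by $E_1$ which contains $y_0$ and
contains none of the points $y_0b$, $b\in B$. The stabilizer of $J$ in
$\Delta$ contains $E$ and is disjoint from $B$. Its index is
$\binom{n}{n_q}$, which is congruent to $n/n_q$ modulo $q$, and so it
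is prime to $q$. \qed

\subsection{Degrees of manifold coverings}

\begin{thm} \label{main} Let $\Gamma\subset PSL_2(\mathbb C)$ be a
discrete cocompact group, and let $m$ be the least common multiple of
the orders of its finite subgroups. There is
$\varepsilon\in\{1,2,4,8\}$ such that every finite index of a
torsion-free subgroup of $\Gamma$ is a multiple of $\varepsilon m$,
and every sufficiently large multiple of $\varepsilon m$ is such an
index.

If $m$ is odd, then $\varepsilon=1$. If $m\equiv2\pmod4$, then
$\varepsilon=1$ when $w(O)=0$ and $\varepsilon=2$ when $w(O)\neq0$.
\end{thm}

\proof By Theorem \ref{gcd} and Proposition \ref{parity}, it suffices
to show that all large multiples of $\delta$ are indices of
torsion-free subgroups.

Choose torsion-free subgroups $\Delta^{(1)},\dots,\Delta^{(r)}$ of
finite index such that the greatest common divisor of their indices is
$\delta$. Let $\Pi\subset G$ be given by Claim \ref{wall} for the
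intersection of these subgroups. Let $B\subset\Gamma\setminus G$ be
the finite set given by Claim \ref{ext}$(ii)$ for a compact
neighbourhood of $S\cup\eta$ in $\HH/G$. Apply Proposition \ref{prime}
to $\Delta^{(i)}$, $G$, and $B\cap\Delta^{(i)}$. For each $i$ and each
prime $q$ we obtain a $\Pi$-marked covering of $O$ of degree
$[\Gamma:\Delta^{(i)}]\,u$, where $u$ is prime to $q$.

Hence the greatest common divisor of the degrees of the $\Pi$-marked
coverings of $O$ is $\delta$. By subsection \ref{marked}, these
degrees form a subsemigroup of $\mathbb N$, and such a subsemigroup
contains all sufficiently large multiples of its greatest common
divisor. \qed

\begin{cor} A closed orientable hyperbolic $3$-orbifold has a
connected manifold covering of degree $8mk$ for every sufficiently
large $k$.
\end{cor}

\begin{cor} Let $K_1\cup\dots\cup K_r$ be a link in a closed
orientable $3$-manifold $Y$. Let $n_1,\dots,n_r$ be odd numbers such
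that the orbifold with order $n_i$ along $K_i$ is hyperbolic. Then for
every sufficiently large common multiple $d$ of the $n_i$ there is a
connected $d$-sheeted covering of $Y$, branched over the link, all of
whose ramification indices over $K_i$ are equal to $n_i$.
\end{cor}

\begin{rem} {\rm Both values in Proposition \ref{parity} occur. Let
$G$ be the group of a hyperbolic knot in $S^3$, and let $x$ be its
meridian or its longitude. By Thurston's Dehn filling theorem
\cite{Th}, for large odd $k$ the quotient of $G$ by the normal closure
of $x^{2k}$ is a cocompact Kleinian group with $m=2k$. There is a
homomorphism to $\Z/2$ which is non-zero on $x$ in the first case, and
there is none in the second. So $\varepsilon=1$ for the meridian and
$\varepsilon=2$ for the longitude.}
\end{rem}

\begin{rem} {\rm By the examples of \cite{JR}, the words
``sufficiently large'' in Theorem \ref{main} cannot be omitted, and
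the number of exceptional multiples is not bounded independently of
$\Gamma$.}
\end{rem}

\end{document}
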